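\documentclass[11pt]{article}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\cO}{\mathcal O}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{\bfseries Twisted Betti numbers as functions of the weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed finite complex and a fixed integral local system, consider the Betti numbers with coefficients in the \(k\)-th symmetric power. We show that they need not be eventually quasi-polynomial in \(k\), and we determine, up to polynomials, exactly which sequences occur: they are the nullities of sequences of matrices computable in logarithmic space. Periodicity already fails when the fundamental group is \(\SL_3(\Z)\), and, for the self-dual modules \(\Sym^n\otimes\overline{\Sym}{}^n\), when it is a Bianchi group. For \(\SL_{12}(\Z)\) it is undecidable. The proofs express Lie algebra operators by linear systems over the group ring that do not depend on the weight.
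\end{abstract}

\tableofcontents

\part{General theory}

\section{Introduction and main results}

\subsection{The problem}

This paper concerns the way in which the dimension of a cohomology group depends on the weight of its coefficient system. The model case is classical. If \(\Gamma\) is a lattice in \(\SL_2(\mathbf R)\), then \(\dim H^1(\Gamma,\Sym^k)\) is, for \(k>0\), a linear function of \(k\) on each residue class modulo a fixed integer.

For a lattice \(\Gamma\) in \(\SL_2(\C)\), no dimension formula is available in general. The relevant coefficient modules are
\[ E_n:=\Sym^n(\C^2)\otimes\overline{\Sym^n(\C^2)}. \]
On the basis of extensive computations, Finis, Grunewald and Tirao \cite[Introduction]{FGT} asked whether \(\dim H^1(\Gamma,E_n)\) is again eventually linear on residue classes. They proved the upper bound \(O(n^2/\log n)\). For congruence subgroups of Bianchi groups, this was improved by Marshall \cite{Marshall} and Hu \cite{Hu}, and Fu \cite{Fu} obtained the sharp bound \(O(n)\).

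Guerrero S\'anchez and Jaikin-Zapirain \cite{GJ} placed such estimates in the framework of approximation of \(\ell^2\)-Betti numbers. There the basic object is an arbitrary matrix over the group ring, or equivalently an arbitrary finite complex with the given fundamental group. In this generality, the question about periodicity takes the following form.

\begin{problem}\label{prob:main}
Let \(X\) be a finite connected complex, and let \(V_k\) be the local systems obtained from a fixed linear representation of \(\pi_1(X)\) by letting the weight vary along a ray, such as \(\Sym^k\) or \(E_k\). Is \(\dim H^i(X,V_k)\) eventually a polynomial in \(k\) on residue classes? If not, which sequences occur?
\end{problem}

There is some reason to expect periodicity. Sarnak and Adams \cite{SA} proved it for the Betti numbers of abelian congruence covers of any finite complex. It also holds in the weight if the coefficients are reduced modulo a fixed prime power, as we recall in Section~\ref{sec:modular}.

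We show that the first question in Problem~\ref{prob:main} has a negative answer, even when \(\pi_1(X)\) is a Bianchi group and the coefficients are the modules \(E_n\). We then answer the second question, up to polynomials, for symmetric powers of integral local systems. Our complexes are not aspherical. In particular, we do not decide the original question of \cite{FGT}, which concerns a lattice with its defining representation. Our results show that a positive answer to it cannot be a general property of matrices over the group ring.

The second question is an analogue of Atiyah's problem on the possible values of \(\ell^2\)-Betti numbers. That problem was studied by Austin \cite{Austin}, Pichot, Schick and \.Zuk \cite{PSZ}, and Grabowski \cite{Grabowski}, who introduced the idea of simulating a machine by a group ring element. Their constructions use groups of lamplighter type. The encoding of a Diophantine equation by a polynomial in Euler operators is also well known, from the theory of linear differential equations; see \cite{DL,AP}. The new point here is that Euler operators can be obtained from the group ring of an arithmetic group, by one linear system valid in all weights.

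We begin by fixing our conventions and stating the results.

\subsection{Conventions}

A function \(b\) on the nonnegative integers is \emph{eventually quasi-polynomial} if there is an \(L\geq1\) such that, on each residue class modulo \(L\), it agrees with a polynomial for all large arguments. Such a function vanishes for all large arguments as soon as it has infinitely many zeros in every arithmetic progression. Hence a function whose support is an infinite set of squares is not eventually quasi-polynomial.

All complexes are connected CW complexes. We write \(\Sym^k\) for \(\Sym^k(\C^N)\), and \(|d|:=d_1+\cdots+d_r\) for \(d\in\Z_{\geq0}^r\).

\begin{definition}[Logspace sequence]
A sequence \((M_k)_{k\geq0}\) of matrices with entries in \(\{-1,0,1\}\) is a \emph{logspace sequence} if the size of \(M_k\) is bounded by a polynomial in \(k\), and a deterministic Turing machine computes this size and the entry \(M_k(i,j)\) from \(k,i,j\) in space \(O(\log(k+2))\).
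\end{definition}

\subsection{Main results}

\begin{theorem}[Bianchi groups]\label{thm:bianchi}
Let \(\cO\) be the ring of integers of an imaginary quadratic field, let \(\Gamma\) have finite index in \(\SL_2(\cO)\), and let \(Q\in\Z[x,y]\). There are a finite complex \(X\) with \(\pi_1(X)=\Gamma\) and a polynomial \(\delta\) of degree at most one such that
\[ \dim H^3(X,E_n)=\delta(n)+\#\{0\leq j\leq n: Q(j,(n+1)^2)=0\} \qquad(n\geq0). \]
In particular, for a suitable \(X\),
\[ \dim H^3(X,E_n)=\begin{cases}\delta(n)+1,&\text{if \(n+1\) is a square},\\ \delta(n),&\text{otherwise},\end{cases} \]
and this function is not eventually quasi-polynomial.
\end{theorem}

\begin{theorem}[Special linear groups]\label{thm:sln}
Let \(N=r+1\geq3\), let \(\Gamma\) have finite index in \(\SL_N(\Z)\), and let \(P\in\Z[d_1,\ldots,d_r]\). There are a finite complex \(X\) with \(\pi_1(X)=\Gamma\) and a polynomial \(\delta\) such that
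\[ \dim H^3(X,\Sym^k)=\delta(k)+\#\{d\in\Z_{\geq0}^r:|d|=k,\ P(d)=0\}\qquad(k\geq0). \]
Both \(X\) and \(\delta\) can be computed from \(P\).
\end{theorem}

For \(N=3\) and \(P=d_1^2-d_1-d_2\), the last term is the characteristic function of the squares. If \(N\) is allowed to vary, we obtain a complete description.

\begin{theorem}[Classification up to polynomials]\label{thm:classification}
For a function \(b:\Z_{\geq0}\to\Z\), the following are equivalent.
\begin{enumerate}
\item There are a finite complex \(X\), a homomorphism \(\pi_1(X)\to\SL_N(\Z)\) for some \(N\), and a degree \(i\), such that \(\dim H^i(X,\Sym^k)-b(k)\) is a polynomial in \(k\).
\item There is a logspace sequence \((M_k)\) such that \(\dim\ker M_k-b(k)\) is a polynomial in \(k\).
\end{enumerate}
In \textup{(1)}, one may take \(i=3\) and \(\pi_1(X)=\SL_N(\Z)\).
\end{theorem}

Taking for \(M_k\) a zero matrix, we see that every nonnegative function of polynomial growth that is computable in space \(O(\log(k+2))\) occurs. Examples are the characteristic function of the primes, and \(\lfloor k^\alpha\rfloor\) for any rational \(\alpha>0\).

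In Part~III, we deduce that periodicity also fails for the first cohomology of closed hyperbolic three-manifolds with a suitable representation, and that it is undecidable for \(N\geq12\).

\section{Linear systems over group rings}\label{sec:systems}

Throughout this section, \(\Gamma\) is a finitely presented group and \((V_k)_{k\geq0}\) is a sequence of finite-dimensional complex representations of \(\Gamma\).

\subsection{Systems and cohomology}

A \emph{linear system} is a matrix \(A\) over \(\Q[\Gamma]\), say with \(s\) rows and \(t\) columns. Its solution space in weight \(k\) is
\[ Z_A(k):=\ker\bigl(A:V_k^t\longrightarrow V_k^s\bigr). \]
Clearing denominators, we may always assume that \(A\) has entries in \(\Z[\Gamma]\).

\begin{lemma}[Realization]\label{lem:realization}
For every linear system \(A\), there is a finite complex \(X_A\) with fundamental group \(\Gamma\) such that
\[ H^3(X_A,V_k)\simeq Z_A(k)\qquad(k\geq0). \]
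There is also a finitely presented group \(G_A\), with a surjection onto \(\Gamma\), such that
\[ H^1(G_A,V_k)\simeq H^1(\Gamma,V_k)\oplus Z_A(k)\qquad(k\geq0). \]
\end{lemma}

\begin{proof}
Take the wedge of a finite presentation complex of \(\Gamma\) with three-spheres \(\sigma_1,\ldots,\sigma_t\). For each \(i\), attach a four-cell along \(\sum_jA_{ij}\sigma_j\). In the cellular cochain complex, the differential from degree \(2\) to degree \(3\) is zero, and the next one is \(A\). This gives \(X_A\).

To construct \(G_A\), adjoin to \(\Gamma\) generators \(y_1,\ldots,y_t\), which map to \(1\) in \(\Gamma\). Write \(A_{ij}=\sum_\gamma a_{ij\gamma}\gamma\), and impose for each \(i\) the relation
\[ \prod_{j,\gamma}(\gamma y_j\gamma^{-1})^{a_{ij\gamma}}=1, \]
with the factors in any order. Since the \(y_j\) act trivially, a cocycle \(c\) on the free product takes the value \(\sum_jA_{ij}c(y_j)\) on this word. Thus a cocycle on \(G_A\) is a cocycle on \(\Gamma\) together with an element of \(Z_A(k)\). Coboundaries vanish on the \(y_j\), and the claim follows.
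\end{proof}

\subsection{Calculus of presented maps}

We shall describe linear maps by systems with auxiliary unknowns. These are the pp-definable maps of the model theory of modules \cite{Prest}, except that we keep track of the ambiguity in the auxiliary unknowns.

\begin{definition}[Presented map]
Let \(W=(W_k)\) be the sequence of solution spaces of a linear system. A sequence \(\Phi\) of linear maps \(\Phi_k:W_k\to V_k^s\) is \emph{presented} if there is a linear system, in three blocks of unknowns \((w,w',z)\), with the following properties.
\begin{enumerate}
\item For every \(k\), forgetting \(z\) maps its solution space onto the graph of \(\Phi_k\).
\item The dimension \(\delta(k)\) of the kernel of this surjection is a polynomial in \(k\).
\end{enumerate}
We call \(\delta\) the \emph{defect} of the presentation.
\end{definition}

\begin{lemma}\label{lem:calculus}
\begin{enumerate}
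\item The restriction to \(W\) of a matrix over \(\Q[\Gamma]\) is presented, with defect zero.
\item If \(\Phi\) and \(\Psi\) are presented, then so are the pair \((\Phi,\Psi)\), their rational linear combinations, and \(\Psi\circ\Phi\), whenever these are defined. The defect may be taken to be the sum of the two defects.
\item If \(\Phi:W\to W\) is presented and bijective in every weight, then \(\Phi^{-1}\) is presented, with the same defect.
\item If \(\Phi\) is presented with defect \(\delta\), there is a linear system \(A\) such that
\[ \dim Z_A(k)=\delta(k)+\dim\ker\Phi_k\qquad(k\geq0). \]
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), no auxiliary unknowns are needed. For (2), take the union of the two systems, with disjoint auxiliary unknowns, and regard any intermediate values as auxiliary as well. If the input is zero, then all intermediate values are zero, and the two original blocks of auxiliary unknowns vary independently. Hence the defects add. For (3), exchange \(w\) and \(w'\). For (4), add the equation \(w'=0\).
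\end{proof}

\subsection{Recovering the Lie algebra}

The next lemma is the source of all the operators that we need.

\begin{lemma}[The weight operator]\label{lem:weight}
Suppose that each \(V_k\) is a representation of \(\mathfrak{sl}_2\), with standard basis \(e,f,h\). Suppose that, for some integer \(a\geq1\), elements \(u,v\in\Gamma\) act on every \(V_k\) as \(\exp(ae)\) and \(\exp(af)\). Then
\[ V_k=\ker e^m\oplus\im f^m\qquad(m\geq1). \]
If \(\dim\ker f^m\) is a polynomial in \(k\), the projection \(\pi_m\) onto the first summand is presented, with this polynomial as defect. On \(W:=\ker e=\ker(u-1)\), we have
\begin{equation}\label{eq:weight}
h=a^{-2}(u-1)\,\pi_2\,(v-1).
\end{equation}
\end{lemma}

\begin{proof}
In an irreducible representation, \(\ker e^m\) is the sum of the \(m\) highest weight spaces (all of them, if there are fewer), and \(\im f^m\) is the sum of the others. This proves the decomposition.

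The operator \(u-1\) is the product of \(e\) with an invertible operator commuting with \(e\), and likewise for \(v-1\) and \(f\). Therefore \(\pi_m\) is presented by
\[ (u-1)^mw'=0,\qquad w-w'=(v-1)^mz. \]
When \(w=w'=0\), the unknown \(z\) ranges over \(\ker f^m\).

Finally, let \(w\in W\). Then \(efw=hw\in W\), so \(fw\in\ker e^2\). Since \((v-1)w\equiv afw\) modulo \(\im f^2\), it follows that \(\pi_2(v-1)w=afw\). On \(\ker e^2\), the operator \(u-1\) equals \(ae\). This gives \eqref{eq:weight}.
\end{proof}

Once a weight operator is available, logarithms can be taken by a commutator. Indeed, if \(Y\) is nilpotent and \([J,Y]=\lambda Y\), then \([J,Y^l]=l\lambda Y^l\), and hence
\begin{equation}\label{eq:log}
J-gJg^{-1}=\lambda Y,\qquad g:=\exp(Y).
\end{equation}

\part{Constructions and classification}

\section{Bianchi groups}\label{sec:bianchi}

Let \(\Gamma\) be as in Theorem~\ref{thm:bianchi}. Choose an integer \(D>0\) with \(\omega:=\sqrt{-D}\in\cO\), and put
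\[ u(z):=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad v(z):=\begin{pmatrix}1&0\\z&1\end{pmatrix}. \]
Fix \(a\geq1\) such that \(u(a),v(a),u(a\omega),v(a\omega)\) belong to \(\Gamma\).

\subsection{Operators on highest weight vectors}

Realize \(E_n\) as the space of polynomials in \(s,t\) of degree at most \(n\) in each variable, with
\[ e_1=\partial_s,\qquad f_1=-s^2\partial_s+ns,\qquad h_1=n-2s\partial_s, \]
and with \(e_2,f_2,h_2\) defined in the same way using \(t\). Then \(u(z)\) and \(v(z)\) act as \(\exp(ze_1+\bar ze_2)\) and \(\exp(zf_1+\bar zf_2)\). Put
\[ e:=e_1+e_2,\quad f:=f_1+f_2,\quad h:=h_1+h_2,\qquad \varepsilon:=e_1-e_2,\quad \varphi:=f_1-f_2. \]

Write \(\sigma=s+t\) and \(\tau=s-t\). The space \(W_n=\ker e\) has basis
\[ w_j:=\tau^{n-j}\quad(0\leq j\leq n),\qquad\text{with}\qquad hw_j=2jw_j. \]
Thus, under \(e,f,h\), the module \(E_n\) is the sum of irreducible modules of dimensions \(1,3,\ldots,2n+1\). In particular,
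\[ \dim\ker f=n+1,\qquad\dim\ker f^2=2n+1. \]
By Lemma~\ref{lem:weight}, the projections \(\pi_1,\pi_2\) and the endomorphism \(J:=h/2\) of \(W\) are presented.

The operator \(\varepsilon\) commutes with \(e\), so it preserves \(W\). The operator \(\varphi\) commutes with \(f\), so it acts on \(E_n/fE_n\simeq W_n\). We denote the resulting endomorphism \(\pi_1\varphi\) of \(W\) by \(\bar\varphi\).

\begin{lemma}\label{lem:ladder}
With the convention \(w_{-1}=w_{n+1}=0\), we have
\[ \varepsilon w_j=2(n-j)w_{j+1},\qquad \bar\varphi w_j=\frac{j(n+j+1)}{2j+1}\,w_{j-1}. \]
\end{lemma}

\begin{proof}
The first formula follows by differentiation. For the second, put \(m=n-j\). If \(m=0\), then \(\varphi(1)=n\tau\), as required. If \(m\geq1\), then \(\sigma\tau^{m-1}\in E_n\). Using \(s^2+t^2=(\sigma^2+\tau^2)/2\), we find
\[
\begin{aligned}
\varphi(\tau^m)&=-\tfrac m2\,\sigma^2\tau^{m-1}+\bigl(n-\tfrac m2\bigr)\tau^{m+1},\\
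f(\sigma\tau^{m-1})&=\tfrac{2j+1}2\,\sigma^2\tau^{m-1}-\tfrac12\tau^{m+1}.
\end{aligned}
\]
Consequently,
\[ \varphi(\tau^m)+\frac m{2j+1}f(\sigma\tau^{m-1})=\frac{j(n+j+1)}{2j+1}\,\tau^{m+1}. \]
Applying \(\pi_1\) finishes the proof.
\end{proof}

\begin{proposition}\label{prop:scalar}
Multiplication by \((n+1)^2\) is a presented endomorphism of \(W\).
\end{proposition}

\begin{proof}
Consider the presented automorphisms
\[ g:=u(a\omega)|_W=\exp(a\omega\varepsilon),\qquad g':=\pi_1v(a\omega)|_W=\exp(a\omega\bar\varphi). \]
Since \([J,\varepsilon]=\varepsilon\) and \([J,\bar\varphi]=-\bar\varphi\), equation~\eqref{eq:log} gives
\[ (J-g'Jg'^{-1})(J-gJg^{-1})=a^2D\,\bar\varphi\varepsilon. \]
Hence \(\bar\varphi\varepsilon\) is presented, by Lemma~\ref{lem:calculus}. Lemma~\ref{lem:ladder} shows that
\[ \bar\varphi\varepsilon\,w_j=\frac{2j+2}{2j+3}\bigl((n+1)^2-(j+1)^2\bigr)w_j. \]
The operator \(2J+2\) is invertible on \(W\), and therefore
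\[ (n+1)^2=(J+1)^2+(2J+3)(2J+2)^{-1}\bar\varphi\varepsilon \]
is presented.
\end{proof}

\subsection{Failure of periodicity}

\begin{proof}[Proof of Theorem~\ref{thm:bianchi}]
By Proposition~\ref{prop:scalar} and Lemma~\ref{lem:calculus}, the endomorphism \(Q(J,(n+1)^2)\) of \(W\) is presented. Its defect is a sum of copies of the defects \(n+1\) and \(2n+1\) of \(\pi_1\) and \(\pi_2\), so it has degree at most one. Its kernel is spanned by the \(w_j\) with \(Q(j,(n+1)^2)=0\). Lemmas~\ref{lem:calculus}(4) and~\ref{lem:realization} now give the required complex. For the last assertion, take \(Q=(x+1)^4-y\).
\end{proof}

\section{Special linear groups}\label{sec:sln}

Let \(N=r+1\geq3\), and let \(\Gamma\) have finite index in \(\SL_N(\Z)\). Fix \(a\geq1\) such that \(\Gamma\) contains the \(a\)-th power of every elementary matrix. We identify \(\Sym^k\) with the homogeneous polynomials of degree \(k\) in \(x_1,\ldots,x_r,y\). Let \(W_k\) be the subspace of polynomials not involving \(y\). It has as basis the monomials \(x^d\) with \(|d|=k\).

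\subsection{Euler operators}

For \(1\leq i\leq r\), apply Lemma~\ref{lem:weight} to
\[ e=x_i\partial_y,\qquad f=y\partial_{x_i},\qquad h=x_i\partial_{x_i}-y\partial_y. \]
Here \(\ker e=W\). The space \(\ker f^2\) consists of the polynomials of degree at most one in \(x_i\). Its dimension is
\[ \binom{k+N-2}{N-2}+\binom{k+N-3}{N-2}, \]
which is a polynomial in \(k\geq0\) because \(N\geq3\). We conclude that the operators
\[ J_i:W\longrightarrow W,\qquad x^d\longmapsto d_ix^d, \]
are presented.

\begin{proof}[Proof of Theorem~\ref{thm:sln}]
The endomorphism \(P(J_1,\ldots,J_r)\) is presented, and its kernel is spanned by the \(x^d\) with \(P(d)=0\). Apply Lemmas~\ref{lem:calculus}(4) and~\ref{lem:realization}. Each step of the construction is effective.
\end{proof}

\subsection{Shifts and counters}

For \(i\neq j\), let \(S_{ij}\) be the endomorphism of \(W\) that sends \(x^d\) to \(x^dx_i/x_j\) if \(d_j>0\), and to zero otherwise.

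\begin{lemma}\label{lem:shift}
The operators \(S_{ij}\) are presented.
\end{lemma}

\begin{proof}
An element of \(\Gamma\) acts as \(g=\exp(ax_i\partial_{x_j})\), and it preserves \(W\). By \eqref{eq:log}, we have \(J_i-gJ_ig^{-1}=ax_i\partial_{x_j}\) on \(W\). Hence \(x_i\partial_{x_j}\) is presented, and so is
\[ S_{ij}=(J_j+1)^{-1}x_i\partial_{x_j}.\qedhere \]
\end{proof}

A \emph{counter} is a pair \(C=(i,j)\) of distinct indices, and different counters are always assumed to be disjoint. In the monomial \(x^d\), the counter has \emph{value} \(d_i\) and \emph{capacity} \(d_i+d_j\). The nilpotent operators
\[ U_C:=S_{ij},\qquad D_C:=S_{ji} \]
raise and lower the value without changing the capacity. They commute with the operators attached to other counters. By Lemma~\ref{lem:calculus}, the following operators are presented.
\[
\begin{array}{l|l}
\text{operator}&\text{effect on a monomial}\\ \hline
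\mathrm{Zero}_C:=1-U_CD_C&\text{keeps it if the value is \(0\), kills it otherwise}\\
\mathrm{Full}_C:=1-D_CU_C&\text{keeps it if the value is maximal, kills it otherwise}\\
\mathrm{Sum}_C:=(1-U_C)^{-1}&\text{sends the value \(0\) to the sum over all values}\\
\mathrm{Reset}_C:=\mathrm{Zero}_C(1-D_C)^{-1}&\text{sets the value to \(0\)}
\end{array}
\]
We let these operators act diagonally on finite direct sums of copies of \(W\).

\begin{lemma}[Iteration]\label{lem:iteration}
Let \(T\) be a presented endomorphism of \(W^q\) that is built from operators attached to counters other than \(C\). Then
\[ \mathrm{Loop}_C(T):=\mathrm{Reset}_C\,\mathrm{Full}_C\,(1-U_CT)^{-1} \]
is presented. On monomials in which \(C\) has value \(0\) and capacity \(B\), it acts as \(T^B\).
\end{lemma}

\begin{proof}
Since \(U_C\) is nilpotent and commutes with \(T\), the inverse exists and equals \(\sum_{l\geq0}U_C^lT^l\). The operator \(\mathrm{Full}_C\) selects the term \(l=B\), and \(\mathrm{Reset}_C\) restores the value \(0\).
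\end{proof}

\subsection{Realization of logspace sequences}

We use the standard simulation of space-bounded Turing machines by bounded counters \cite{FMR,Hartmanis}, in the following form. Put \(B=\lfloor\sqrt k\rfloor\). For large \(k\), a computation in space \(O(\log k)\) can be carried out by a deterministic machine with finitely many states and a fixed number of counters with values in \(\{0,\ldots,B\}\). At each step, the machine observes which counters have value \(0\) or \(B\), changes its state, and changes at most one counter by \(1\). The inputs are given by their digits in base \(B+1\), and are unchanged when the machine halts. The simulation cuts the tape into a bounded number of blocks of at most \(\log_2B\) bits and stores each block in counters.

\begin{proposition}\label{prop:logspace}
Let \((M_k)\) be a logspace sequence. If \(N\) is sufficiently large, there is a presented map on a finite direct sum of copies of \(W\) whose kernel in weight \(k\) has dimension \(\dim\ker M_k\), for every \(k\geq0\).
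\end{proposition}

\begin{proof}
We first treat large \(k\). Choose \(c\) such that \(M_k\) has at most \((B+1)^c\) rows and columns. Enlarge it to a matrix with \((B+1)^c\) columns and \((B+1)^{c+1}\) rows as follows. For each new column, add a new row whose only nonzero entry is a \(1\) in that column, and let all other new entries be zero. This preserves the nullity and the logspace property. We keep the notation \(M_k\), and index rows and columns starting from \(0\).

Choose a counter machine that, for \(k\geq k_0\), computes \(M_k(i,j)\). It has two counters \(K_0,K_1\) holding the digits of \(k\), row counters holding \(i\), column counters holding \(j\), and work counters that are initially zero. It halts in one of three states, labelled by the value of the entry, and we let it remain there. No configuration is repeated before it halts. Hence, taking \(k_0\geq4\), it halts within \(B^{c'}\) steps for a constant \(c'\). We add \(c'\) further counters, which the machine does not use.

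Assign two of the variables \(x_1,\ldots,x_r\) to each counter, and reserve four more, with exponents \(d_\beta,d_\epsilon,d_\zeta,d_\infty\). Impose the following polynomial equations on \(d\):
\begin{enumerate}
\item every counter has capacity \(d_\beta\);
\item every counter other than \(K_0,K_1\) and the column counters has value \(0\), and every unassigned variable has exponent \(0\);
\item \(|d|=d_\beta^2+d_\epsilon\) and \(|d|=\kappa_1(d_\beta+1)+\kappa_0\), where \(\kappa_l\) is the value of \(K_l\);
\item \(d_\zeta=k_0\).
\end{enumerate}
Let \(P\) be the sum of the squares of these equations. If \(P(d)=0\) and \(|d|=k\), then \(k\geq k_0\), and (1) and (3) give \(d_\beta^2\leq k<(d_\beta+1)^2\). Thus \(d_\beta=B\), and \(d\) is determined by the column index \(j\). The exponents other than \(d_\infty\) have a sum that is \(O(\sqrt k)\) and independent of \(j\). It follows that, in each weight, \(\ker P(J_1,\ldots,J_r)\) is either zero or has a basis of monomials \(\xi_j\) indexed by the columns of \(M_k\). The second alternative holds for all large \(k\).

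Let \(q\) be the number of states. One step of the machine is given by a presented endomorphism \(T\) of \(W^q\). Indeed, the entries of \(T\) are sums of products of the operators \(U_C\), \(D_C\), the projections \(\mathrm{Zero}_C\), \(\mathrm{Full}_C\), and their complements. Applying Lemma~\ref{lem:iteration} once for each additional counter, we obtain a presented map \(T'\) that acts as \(T^{B^{c'}}\) whenever these counters have value \(0\) and capacity \(B\).

Define a presented map \(\Phi:W\to W\) as the composite of the following operations:
\begin{enumerate}
\item apply \(\mathrm{Sum}_C\) for every row counter;
\item include \(W\) in \(W^q\) at the initial state, and apply \(T'\);
\item subtract the component at the halting state \(-1\) from that at the halting state \(1\);
\item apply \(\mathrm{Reset}_C\) for every column counter and every work counter.
\end{enumerate}
Then
\[ \Phi(\xi_j)=\sum_iM_k(i,j)\,\eta_i, \]
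where \(\eta_i\) is obtained from \(\xi_0\) by putting \(i\) in the row counters. The monomials \(\eta_i\) are distinct. Therefore the kernel of \((P(J_1,\ldots,J_r),\Phi)\) has dimension \(\dim\ker M_k\) in all but finitely many weights, and it is zero in the remaining ones.

For each remaining weight \(k_1\), the operator \((J_1-k_1)^2+J_2^2+\cdots+J_r^2\) has a one-dimensional kernel in weight \(k_1\), and is injective in every other weight. Taking the direct sum with suitably many copies of these operators completes the proof.
\end{proof}

\subsection{Final classification}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Proposition~\ref{prop:logspace}, followed by Lemmas~\ref{lem:calculus}(4) and~\ref{lem:realization}, shows that (2) implies (1), with \(i=3\) and \(\pi_1(X)=\SL_N(\Z)\).

Conversely, let \(X\) be as in (1). Let \(A'\) and \(A\) be the matrices over \(\Z[\SL_N(\Z)]\) of the cellular differentials entering and leaving degree \(i\). If \(X\) has \(t\) cells of dimension \(i-1\), then
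\[ \dim H^i(X,\Sym^k)=\dim Z_{A\oplus A'}(k)-t\dim\Sym^k. \]
The last term is a polynomial. It therefore suffices to show that the solution space of any linear system has the dimension of the kernel of a logspace sequence.

Write each group element as a word in elementary matrices, and introduce new unknowns for partial products, partial sums and copies. They are uniquely determined by the old unknowns, so the dimension is unchanged. We may thus assume that every equation involves distinct unknowns and has one of the forms
\[ z=0,\qquad z=z',\qquad z=z'\pm z'',\qquad z=gz', \]
where \(g\) is a substitution \(x_j\mapsto x_j+x_i\) in the variables, now denoted \(x_1,\ldots,x_N\).

For \(1\leq\nu\leq k\), let \(G_\nu\) send \(x^d\) to \(x^d+x^dx_i/x_j\) if \(d_j\geq\nu\), and fix \(x^d\) otherwise. Descending induction on \(\nu\) shows that \(G_\nu\cdots G_k\) replaces the factor \(x_j^l\) of a monomial by \(x_j^{\nu-1}(x_j+x_i)^{l-\nu+1}\) if \(l\geq\nu\), and fixes the monomial otherwise. Hence
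\[ g=G_1G_2\cdots G_k\qquad\text{on }\Sym^k. \]
Introduce unknowns for the intermediate vectors, and write all equations in the monomial basis. The resulting matrix has polynomial size and entries in \(\{-1,0,1\}\). Its rows and columns are indexed by tuples of bounded length whose entries are \(O(k+1)\), and its entries are found by adding and comparing these integers. It is therefore a logspace sequence with the required nullities.
\end{proof}

\part{Applications}

\section{Hyperbolic three-manifolds and undecidability}

We use the following result of Auckly, Kim, Melvin and Ruberman \cite{AKMR}: every closed oriented three-manifold \(M_0\) is homology cobordant over \(\Z[\pi_1(M_0)]\) to a closed hyperbolic three-manifold \(M\). In particular, there is a homomorphism \(\pi_1(M)\to\pi_1(M_0)\) such that \(H^*(M,V)\simeq H^*(M_0,V)\) for every \(\pi_1(M_0)\)-module \(V\).

\begin{corollary}\label{cor:three}
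There are a closed hyperbolic three-manifold \(M\) and a homomorphism \(\rho:\pi_1(M)\to\SL_2(\Z[\sqrt{-1}])\) such that \(\dim H^1(M,\rho^*E_n)\) is not eventually quasi-polynomial.
\end{corollary}

\begin{proof}
Let \(A\) be the system constructed for the last assertion of Theorem~\ref{thm:bianchi}, with \(s\) rows and \(t\) columns. Choose a free group \(F\) of finite rank \(g\) surjecting onto \(\SL_2(\Z[\sqrt{-1}])\), and lift \(A\) to \(\Z[F]\). Let \(A^*\) be obtained from \(A\) by transposing and inverting the group elements.

Take a four-dimensional handlebody with \(g\) one-handles, and a zero-framed unlink with \(s+t\) components in a ball in its boundary. Pushing a finger from one of the first \(s\) components along a loop \(\gamma\), and clasping one of the last \(t\), adds \(\pm\gamma\) to their equivariant linking number. Attaching two-handles after suitable moves of this kind gives a compact four-manifold \(Y\), with fundamental group \(F\), for which \(H^2(Y,\partial Y;E_n)\to H^2(Y;E_n)\) is the endomorphism
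\[ \begin{pmatrix}0&A\\A^*&0\end{pmatrix}\qquad\text{of }E_n^{s+t}. \]
We have \(H^1(Y,\partial Y;E_n)\simeq H_3(Y;E_n)=0\). For \(n\geq1\), we also have \(\dim H^1(Y;E_n)=(g-1)(n+1)^2\), because \(E_n\) has no invariants. Since \(E_n\) is self-dual, \(A\) and \(A^*\) have the same rank. The exact sequence of the pair therefore gives
\[ \dim H^1(\partial Y,E_n)=(g-1+s-t)(n+1)^2+2\dim Z_A(n)\qquad(n\geq1). \]
Now apply the quoted result to \(M_0=\partial Y\).
\end{proof}

Note that \(\rho\) is not the holonomy representation of \(M\).

\begin{corollary}\label{cor:undecidable}
Let \(N\geq12\), and let \(\Gamma\) have finite index in \(\SL_N(\Z)\). No algorithm decides, given a matrix \(A\) over \(\Z[\Gamma]\), whether \(\dim H^3(X_A,\Sym^k)\) is eventually quasi-polynomial.
\end{corollary}

\begin{proof}
By Matiyasevich's nine unknowns theorem \cite{Jones}, no algorithm decides whether a given \(P_0\in\Z[d_1,\ldots,d_9]\) has a zero in nonnegative integers. Apply Theorem~\ref{thm:sln} to
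\[ P:=P_0^2+(d_{10}^2-|d|)^2. \]
If \(P_0\) has no such zero, the resulting Betti numbers are given by a polynomial. If it has one, then the counting term is supported on the squares. It is nonzero at every large square, since \(d_{11}\) can be used to adjust \(|d|\). The Betti numbers are then not eventually quasi-polynomial.
\end{proof}

\section{Comparison with prime-power coefficients}\label{sec:modular}

None of these phenomena is visible modulo a fixed prime power. The following proposition is a routine consequence of finite generation, and we include it for contrast. The period comes from the prime-power lifts of Dickson invariants, which were used for \(\SL_2(\Z)\) by Deng \cite{Deng}, and by Rustom \cite{Rustom} to pass between weights.

\begin{proposition}
Let \(\cO\) be the ring of integers of a number field, let \(\mathfrak p\mid p\) be a prime with residue field \(\F_q\), and put \(R=\cO/\mathfrak p^m\). Let \(X\) be a finite complex, and let \(\pi_1(X)\) act on the \(\nu\) factors of \(\Sym^k(R^N)^{\otimes\nu}\) through homomorphisms to \(\SL_N(\cO)\). Then the length of
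\[ H^i\bigl(X,\Sym^k(R^N)^{\otimes\nu}\bigr) \]
is eventually quasi-polynomial in \(k\), with period
\[ L=p^{m-1}\operatorname{lcm}\{q^N-q^l:0\leq l<N\}. \]
\end{proposition}

\begin{proof}
The ring \(\F_q[x_1,\ldots,x_N]\) is finite over the subring generated by the Dickson invariants, which have degrees \(q^N-q^l\) \cite{Dickson}. Lift them to homogeneous elements of \(S=R[x_1,\ldots,x_N]\), and let \(\theta_l\) be the powers of these lifts having degree \(L\). The exponents are divisible by \(p^{m-1}\), so the \(\theta_l\) are invariant under \(\SL_N(R)\). By Nakayama's lemma, \(S_{k+L}=\sum_l\theta_lS_k\) for large \(k\).

Hence \(\bigoplus_kS_k^{\otimes\nu}\) is a finite module over the \(R\)-algebra generated by the invariants \(\theta_{l_1}\otimes\cdots\otimes\theta_{l_\nu}\), all of degree \(L\). The cellular differentials are linear over this Noetherian algebra. The direct sum of the cohomology groups over all \(k\) is thus a finite graded module, and the Hilbert--Serre theorem gives the result.
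\end{proof}

For fixed \(k\), these lengths divided by \(m\) converge to the Betti number in characteristic zero as \(m\to\infty\). The sequences in Theorems~\ref{thm:bianchi}--\ref{thm:classification} are therefore pointwise limits of eventually quasi-polynomial ones.

Our constructions need a space of highest weight vectors whose dimension grows with the weight. For a single copy of \(\SL_2\), this space is a line, and the following case of Problem~\ref{prob:main} is left open.

\paragraph{Question.} If \(A\) is a matrix over \(\Z[\SL_2(\Z)]\), is the dimension of its kernel on \(\Sym^k(\C^2)\) eventually quasi-polynomial in \(k\)?

\end{document}
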